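\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bh}{\mathbf h}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\Kr}{\mathrm{Kr}}
\newcommand{\diag}{\mathrm{diag}}

\title[An $S$-transform for $*$-distributions]{An $S$-transform for
$*$-distributions and for free anticommutators, via Boolean cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

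\begin{document}

\begin{abstract}
We construct a scalar $S$-transform in three variables which is
multiplicative for products $x$ of any number of $*$-free random variables,
selfadjoint or not. It encodes the distributions of $x+x^*$ and of all the
shifts $|\lambda-x|$. It yields scalar equations for
$a_1\cdots a_n+a_n\cdots a_1$, and shows that the spectrum and the Brown
measure of a $*$-free product do not depend on the order of the factors. The
whole $*$-distribution is encoded by a matrix version, whose multiplicativity
is twisted. We show that it cannot be encoded by a commutative transform.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Multiplication of free random variables, when adjoints are present.}

$\ $

\noindent
Throughout the paper, $(\cA,\varphi)$ is a $*$-probability space and $\varphi$
is a trace. The free cumulants of a product of two free elements are given by
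the formula of Nica and Speicher \cite[Lecture 14]{NS},
\begin{equation}\label{eq:kreweras}
\kappa_n(ab)=\sum_{\pi\in NC(n)}\ \prod_{V\in\pi}\kappa_{|V|}(a)
\prod_{V\in\Kr(\pi)}\kappa_{|V|}(b),
\end{equation}
where $\Kr$ is the Kreweras complement. When the means are not zero, this
amounts to Voiculescu's rule $S_{ab}=S_aS_b$ \cite{Vo87}. Here
$tS_a(t)/(1+t)$ is the compositional inverse of
$M_a(z)=\sum_{n\ge1}\varphi(a^n)z^n$.

These rules say nothing about moments which mix $ab$ with $(ab)^*$. Fevrier,
Mastnak, Nica and Szpojankowski \cite{FMNS} approached such moments through
Boolean cumulants, for two free selfadjoint elements $a,b$. Their main result
\cite[Theorems 1.7 and 1.8]{FMNS} expresses the joint Boolean cumulants of
$ab$ and $(ab)^*$, and hence the Boolean cumulants of $ab+ba$, as sums over
anticommutator-friendly partitions in $NC(2n)$. The generating series for
$ab+ba$ is then found from a system of $2\times2$ matrix equations
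\cite[Theorem 6.1]{FMNS}.

Our goal is to carry out these summations, and to obtain a rule of the form
$S_{ab}=S_aS_b$ which takes adjoints into account. The factors will not have
to be selfadjoint, and there may be any number of them. The anticommutator is
not an associative operation, so it has no multiplicative transform of its
own. It acquires one when it is placed in a family with three parameters.

\subsection{An $S$-transform in three variables.}

\begin{definition}\label{def:S}
Let $x\in\cA$, let $z_1,z_2,z_3$ be commuting indeterminates, and put
$\zeta=z_1z_2-z_3$ and
\[
Q=1-z_1x-z_2x^*+z_3xx^*,\qquad L_x=-\varphi(\log Q),
\]
\[
N=\varphi(Q^{-1}),\quad m_1=\varphi(xQ^{-1}),\quad
m_2=\varphi(x^*Q^{-1}),\quad D=\varphi(xx^*Q^{-1}).
\]
Let $s$ be the unique power series without constant term such that
$s(N-z_3D-s)=\zeta ND$, and put
\[
p=z_1m_1-z_3D-s,\quad q=z_2m_2-z_3D-s,\quad K=1+p+q+s,\quad\theta=s/N,
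\]
\[
u=\Bigl(\frac{(1+p)z_1}{1-\theta},\ \frac{(1+q)z_2}{1-\theta},\
\frac{\zeta N^2}{K}\Bigr),
\]
\[
h=\Bigl(\frac{(1-\theta)m_1-z_2D}{1+p},\ \frac{(1-\theta)m_2-z_1D}{1+q},\
\frac DN\Bigr).
\]
The linear part of $u$ is $(z_1,z_2,-z_3)$, so we can write $h=\bh_x(u)$.
Triples are multiplied componentwise. Lemma \ref{lem:identities} will show
that $u\,\bh_x(u)=(p,q,s)$ and that $\bh_x$ is the gradient of a series
$H_x(u)$.

(1) For $c_1,\ldots,c_n\in\{1,2,3\}$ we put
$k_x(c_1,\ldots,c_n)=\partial_{c_1}\cdots\partial_{c_n}H_x(0)/(n-1)!$.

(2) We have $\bh_x(0)=(\varphi(x),\varphi(x^*),\varphi(xx^*))$. So if
$\varphi(x)\neq0$, then $p,q,s$ can be used as coordinates, and we define
\[
\bS_x(p,q,s)=(S^{(1)}_x,S^{(2)}_x,S^{(3)}_x):=(u_1/p,\ u_2/q,\ u_3/s).
\]
\end{definition}

By taking $\zeta=0$, respectively $z_1=z_2=0$, one sees that
\[
S^{(1)}_x(p,q,0)=S_x(p),\qquad S^{(3)}_x(0,0,s)=S_{xx^*}(s).
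\]
Our main result is the following.

\begin{theorem}\label{thm:main}
(1) If $x_1,\ldots,x_n$ are $*$-free and have nonzero means, then
\[
\bS_{x_1x_2\cdots x_n}=\bS_{x_1}\bS_{x_2}\cdots\bS_{x_n}.
\]

(2) Let $x,y$ be $*$-free, with no assumption on their means. For every $n$,
\[
\sum_c k_{xy}(c)\,u_c=\sum_c\ \sum_{\pi\in NC(n)}\
\prod_{V\in\pi}k_x(c|V)\prod_{V\in\Kr(\pi)}k_y(c|V)\ u_c,
\]
where $c$ runs in $\{1,2,3\}^n$ and $u_c=u_{c_1}\cdots u_{c_n}$.
\end{theorem}

Since $k_{xy}$ is symmetric in its arguments, part (2) determines it. Thus
the Kreweras complement, whose absence from the $*$-setting was pointed out in
\cite[Section 1.1]{FMNS}, reappears once the right coefficients are used. The
way back from the transform to the moments is rational.

\begin{theorem}\label{thm:back}
Let $x\in\cA$, and put $v_1=u_1/(1+p)$, $v_2=u_2/(1+q)$, $r=v_1v_2h_3$. Then
\begin{equation}\label{eq:back}
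z_i=\frac{K-s}{K-rs}\,v_i\quad(i=1,2),\qquad z_3=\frac{v_1v_2K-u_3}{K-rs},
\end{equation}
and $(z_1\partial_{z_1}+z_2\partial_{z_2}+2z_3\partial_{z_3})L_x=p+q+2s$.
Hence each of $\bh_x$ and $\bS_x$ determines $L_x$. On the surface
$u_3=v_1v_2K$ one has
\begin{equation}\label{eq:surface}
z_3=0,\qquad z_i=\frac{v_iK}{K+s},\qquad
\varphi\bigl((1-z_1x-z_2x^*)^{-1}\bigr)=K+s.
\end{equation}
\end{theorem}

\subsection{Selfadjoint factors, and anticommutators of any length.}

$\ $

\noindent
For a selfadjoint element, the new transform can be computed from the old one.

\begin{proposition}\label{prop:sa}
Let $a=a^*$ have nonzero mean, and put
\[
f(t)=tS_a(t),\qquad g(t)=\frac{1+t}{S_a(t)},\qquad\chi(t)=\frac{f(t)}{1+t}.
\]
Write $\hat f=(f(t_1)-f(t_2))/(t_1-t_2)$, and likewise $\hat g$, $\hat\chi$.
The equations
\begin{equation}\label{eq:t12}
t_1+t_2=p+q+2s,\qquad sK=\hat f\hat g\,\bigl((p+s)(q+s)-t_1t_2\bigr)
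\end{equation}
determine $t_1t_2$ as a series in $p,q,s$ without constant term, and
\[
S^{(1)}_a=\frac{1+p}{p}\cdot
\frac{\hat f\,(\hat f-(1+q+s)\hat\chi)}{\hat f-s\hat\chi},\qquad
S_a^{(3)}=\frac{\hat f}{\hat g}.
\]
The series $S^{(2)}_a$ is obtained from $S^{(1)}_a$ by exchanging $p$ and $q$.
\end{proposition}

\begin{corollary}\label{cor:anti}
Let $a_1,\ldots,a_n$ be free and selfadjoint, with nonzero means. Put
$\sigma=\prod_jS^{(1)}_{a_j}(p,p,s)$, $\tau=\prod_jS^{(3)}_{a_j}(p,p,s)$ and
$K=1+2p+s$. Then
\[
M_{a_1\cdots a_n+a_n\cdots a_1}(z)=2(p+s),
\]
where $p(z),s(z)$ is the unique solution without constant terms of
\[
(1+p)^2s\,\tau=p^2K\sigma^2,\qquad(1+p)(K+s)\,z=pK\sigma.
\]
\end{corollary}

The case $n=2$ is the free anticommutator. For free Poisson factors,
Example \ref{ex:poisson} gives explicit algebraic equations for every $n$.
Theorem \ref{thm:main} also has a consequence which is not visible in the
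formulas with partitions.

\begin{corollary}\label{cor:order}
Let $x_1,\ldots,x_n$ be $*$-free in a von Neumann algebra with a faithful
normal tracial state, and let $x$ be their product, taken in some order. The
following do not depend on that order: the distributions of
$\lambda x+\bar\lambda x^*$ and of $|\lambda-x|$, for every
$\lambda\in\mathbb C$; the spectrum of $x$; its Brown measure; and the closure
of its numerical range.
\end{corollary}

For instance, if $a,b,c$ are free and selfadjoint, then $abc+cba$ and
$bac+cab$ have the same distribution.

\subsection{The whole $*$-distribution.}\label{sec:whole}

$\ $

\noindent
It is natural to ask for a transform which records every joint cumulant of
$x$ and $x^*$ separately. Fix $k,l\ge1$, and divide matrices of size $k+l$
into four blocks accordingly. Put $x^{[1]}=x$ and $x^{[2]}=x^*$. For a matrix
$U$ of indeterminates, define $F=F_x(U)$ by
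\begin{equation}\label{eq:F}
F_{ij}=\sum_{n\ge1}\ \sum_{i=i_1,i_2,\ldots,i_n=j}
\beta_n(x^{[i_1]},\ldots,x^{[i_n]})\,U_{i_1i_2}\cdots U_{i_{n-1}i_n},
\end{equation}
where the $\beta_n$ are the Boolean cumulants. For $x=ab$, the coefficients in
\eqref{eq:F} are those studied in \cite[Theorem 1.7]{FMNS}. For $k=l=1$, the
series $F_x$ carries the same information as $L_x$
(Lemma \ref{lem:G}).

Define $G=G_x(U)$ by the same formula with moments in place of cumulants, and
put $P=U+UGU$ and
\begin{gather*}
\Gamma^L=\begin{bmatrix}(1+GU)_{11}&G_{12}\\-P_{21}&-(UG)_{22}\end{bmatrix},
\qquad
\Gamma^R=\begin{bmatrix}(1+UG)_{11}&P_{12}\\-G_{21}&-(GU)_{22}\end{bmatrix},\\
T(F)=\begin{bmatrix}F_{11}-F_{12}F_{22}^{-1}F_{21}&-F_{12}F_{22}^{-1}\\
F_{22}^{-1}F_{21}&F_{22}^{-1}\end{bmatrix}.
\end{gather*}
The constant term of $\Gamma^L$ is $\Omega=\diag(1_k,0)$, and its linear part
has the blocks $\varphi(x)U_{11}$, $\varphi(xx^*)U_{12}$, $-U_{21}$,
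$-\varphi(x^*)U_{22}$. So if $\varphi(x)\ne0$, there is a unique series
$\bT_x(\Gamma)$ in the entries of $\Gamma-\Omega$ such that
\[
\bT_x\bigl(\Gamma^L_x(U)\bigr)=T\bigl(F_x(U)\bigr).
\]

\begin{theorem}\label{thm:matrix}
Let $x,y$ have nonzero means.

(1) For each $(k,l)$, the series $\bT_x$ and $F_x$ determine each other. The
collection of all these series determines the $*$-distribution of $x$.

(2) If $x,y$ are $*$-free, then
\[
\bT_{xy}(\Gamma)=\bT_x(\Gamma)\;
\bT_y\bigl(\bT_x(\Gamma)^{-1}\,\Gamma\,\bT_x(\Gamma)\bigr).
\]
\end{theorem}

Some commutativity remains when $k=1$ and $l$ is arbitrary, but it fails for
the $*$-distribution as a whole.

\begin{theorem}\label{thm:sharp}
(1) For every polynomial $g$ and every $j\ge1$, the moment
$\varphi((g(x^*)x)^j)$ of a product $x$ of $*$-free elements does not depend
on the order of the factors.

(2) There exist free selfadjoint $a,b$, with nonzero means, such that
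$\varphi(x^2x^{*2}xx^*)$ takes different values for $x=ab$ and for $x=ba$.
Hence no multiplicative transform with values in a commutative semigroup
determines the $*$-distribution.
\end{theorem}

\begin{remark}[Earlier work]
Analytic systems of equations for $ab+ba$ were given by Vasilchuk \cite{Va}.
Perales \cite{Pe} found the free cumulants of anticommutators and quadratic
forms as sums over cactus graphs. General polynomials in free variables are
treated by matrix fixed point equations, analytically in \cite{BMS} and
through Boolean cumulants in \cite{LS,CLS}. Equations \eqref{eq:sub} below are
of this last kind, and extend those of \cite[Theorem 6.1]{FMNS}. What is new
is that their solution can be organized into a transform of each factor
separately.

For products of non-Hermitian random matrices, Burda, Janik and Nowak
\cite{BJN} derived a $2\times2$ matrix multiplication law from planar
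diagrams, and Bousseyroux and Potters \cite{BP} recently studied spectra by
means of one-variable $S$-transforms. On the axis $p=q=0$,
Theorem \ref{thm:main} is the rule for $S_{xx^*}$ which underlies the theory
of $R$-diagonal elements \cite{HL}. The plane $s=0$ only involves the moments
$\varphi(x^ix^{*j})$. Multiplicative transforms for such two-band moments are
known from bi-free probability \cite{Vo16,Sk}.

The twist in Theorem \ref{thm:matrix} has the same form as in Dykema's
operator-valued $S$-transform \cite{Dy}. That transform, like the one for
tuples in \cite{MN}, concerns products taken in the same order in each
coordinate, whereas $(xy)^*=y^*x^*$. We deal with the reversal by passing from
scattering matrices to transfer matrices, a classical device \cite{Re}.
\end{remark}

\begin{remark}[Scope]
As in \cite{FMNS}, we work with formal power series, and we do not study their
analytic continuation. We also do not determine all the linear combinations of
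$*$-moments which are independent of the order of the factors.
\end{remark}

\subsection{Organization of the paper.}

$\ $

\noindent
Section 2 fixes notation. In Section 3 we prove Theorem \ref{thm:matrix}, and
in Section 4 we deduce Theorems \ref{thm:main} and \ref{thm:back}. Section 5
treats selfadjoint factors, and Section 6 concerns the order of the factors.

\section{Background and notation}

\subsection{Boolean cumulants with free arguments.}

$\ $

\noindent
The Boolean cumulants are the multilinear functionals defined by
\[
\varphi(y_1\cdots y_n)=\sum_\pi\prod_{V\in\pi}
\beta_{|V|}((y_1,\ldots,y_n)|V),
\]
where $\pi$ runs over the partitions of $\{1,\ldots,n\}$ into intervals. A
block of a non-crossing partition is \emph{outer} if it is not nested in
another block. Otherwise its \emph{parent} is the innermost block in which it
is nested. We will use freeness through the following result.

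\begin{theorem}[{\cite[Theorem 1.2]{FMNS}}]\label{thm:vnrp}
Let $\cA_1,\cA_2$ be free unital subalgebras. Let $y_i\in\cA_{c(i)}$ for
$1\le i\le n$, and call $c(i)$ the colour of $i$. Then
\[
\beta_n(y_1,\ldots,y_n)=\sum_\pi\prod_{V\in\pi}
\beta_{|V|}((y_1,\ldots,y_n)|V).
\]
The sum is over those $\pi\in NC(n)$ with monochromatic blocks and a unique
outer block, in which every other block differs in colour from its parent.
\end{theorem}

\subsection{Power series.}

$\ $

\noindent
Let $\cO$ be the ring of formal power series in the entries of $U$, and let
$\fm$ be its maximal ideal. The series $F_x$ and $G_x$ can be evaluated at any
matrix with entries in $\fm$. With $X=\diag(x1_k,x^*1_l)$ we have
$G=\varphi(X(1-UX)^{-1})$, and the definition of Boolean cumulants gives
\begin{equation}\label{eq:GF}
G=\sum_{j\ge0}F(UF)^j=(1+GU)F=F(1+UG).
\end{equation}
Thus $\Gamma^L$ and $\Gamma^R$ are functions of the pair $(F,U)$. Since
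$\varphi$ is a trace, comparing coefficients gives
\begin{equation}\label{eq:trace}
(UG)_{ii}=(GU)_{ii},\qquad i=1,2.
\end{equation}
So $\Gamma^L$ and $\Gamma^R$ have the same diagonal blocks.

\begin{remark}\label{rem:shift}
The coefficients of $F_x$, $G_x$ and $\bh_x$ are polynomials in the
$*$-moments of $x$. To prove a polynomial identity between such coefficients,
we may therefore assume that the elements involved have nonzero means. Indeed,
adding a real number $t$ to each element preserves $*$-freeness and makes the
means nonzero for all but finitely many $t$, while the identity is polynomial
in $t$.
\end{remark}

\section{Transfer matrices, and the proof of Theorem \ref{thm:matrix}}

In this section all means are nonzero, so $F_{22}$ and $T(F)$ are invertible.
The definition of $T(F)$ says that, for block rows and block columns
respectively,
\begin{align}
(\xi,\eta)\,T(F)=(\xi',\eta')&\iff(\xi',\eta)=(\xi,\eta')\,F,\label{eq:row}\\
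T(F)\binom{\xi}{-\eta}=\binom{\xi'}{-\eta'}&\iff
\binom{\xi'}{\eta}=F\binom{\xi}{\eta'}.\label{eq:col}
\end{align}

\begin{lemma}\label{lem:intertwine}
One has
\[
\Gamma^L\,T(F)=\begin{bmatrix}G_{11}&(GU)_{12}\\-(UG)_{21}&-P_{22}\end{bmatrix}
=T(F)\,\Gamma^R.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:GF} we have $UG=PF$ and $GU=FP$. For the first equality, apply
\eqref{eq:row} to the first block row of $G=(1+GU)F$ and to the second block
row of $UG=PF$. For the second equality, apply \eqref{eq:col} to the first
block column of $G=F(1+UG)$ and to the second block column of $GU=FP$.
\end{proof}

\begin{proposition}\label{prop:ring}
Let $x,y$ be $*$-free. There exist matrices $U',U''$ with entries in $\fm$
such that
\begin{gather}
\Gamma^L_{xy}(U)=\Gamma^L_x(U'),\qquad\Gamma^R_x(U')=\Gamma^L_y(U''),\qquad
\Gamma^R_y(U'')=\Gamma^R_{xy}(U),\label{eq:match}\\
T(F_{xy}(U))=T(F_x(U'))\;T(F_y(U'')).\label{eq:Tprod}
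\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1. Separate the letters.} Consider the following block matrix,
indexed by the letters $x,x^*,y,y^*$, with block sizes $k,l,k,l$:
\[
W=\begin{bmatrix}W_{xx}&W_{xy}\\W_{yx}&W_{yy}\end{bmatrix}
=\left[\begin{array}{cc|cc}0&0&1&0\\U_{21}&0&0&U_{22}\\\hline
U_{11}&0&0&U_{12}\\0&1&0&0\end{array}\right].
\]
Define $\bF$ and $\bG$ as in \eqref{eq:F}, for words in these four letters
weighted by $W$. The sums converge because $W^2\equiv0$ modulo $\fm$, and we
have $\bG=\sum_j\bF(W\bF)^j$. A word in $xy$ and $y^*x^*$ weighted by $U$ is
the same thing as a word in the four letters, weighted by $W$, which begins
with $x$ or $y^*$ and ends with $y$ or $x^*$. Hence $G_{xy}(U)$ is the
submatrix of $\bG$ with rows $x,y^*$ and columns $y,x^*$.

Now apply Theorem \ref{thm:vnrp}. A cumulant vanishes if its first and last
letters have different colours, so $\bF=\diag(F',F'')$. Sort the terms of $F'$
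according to the outer block. Between two consecutive elements of this block
there is either nothing, or a sequence of partitions of the kind counted by
$F''$. Doing the same for $F''$, we get
\begin{equation}\label{eq:sub}
\begin{aligned}
F'&=F_x(U'),&U'&=W_{xx}+W_{xy}(1-F''W_{yy})^{-1}F''W_{yx},\\
F''&=F_y(U''),&U''&=W_{yy}+W_{yx}(1-F'W_{xx})^{-1}F'W_{xy}.
\end{aligned}
\end{equation}
Modulo $\fm$, the matrices $F'$ and $F''$ are the diagonal matrices of means.
It follows from \eqref{eq:sub} that $U'$ and $U''$ have entries in $\fm$.

\emph{Step 2. A graph with six vertices.} Take vertices $f_j,b_j$ for
$j=0,1,2$, and twelve directed edges weighted by the blocks of three matrices:
\[
F':(f_0,b_1)\to(f_1,b_0),\quad F'':(f_1,b_2)\to(f_2,b_1),\quad
U:(f_2,b_0)\to(f_0,b_2).
\]
For example, the edge from $f_0$ to $b_0$ has weight $F'_{12}$. Each vertex is
an input of exactly one of these matrices, and an output of exactly one. Let
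$E(v,w)$ be the total weight of the paths from $v$ to $w$, including the empty
path when $v=w$. This converges because the graph has no cycles modulo $\fm$.
Put
\[
\Gamma_j=\begin{bmatrix}E(f_j,f_j)&E(f_j,b_j)\\
-E(b_j,f_j)&1-E(b_j,b_j)\end{bmatrix}.
\]

By \eqref{eq:sub}, $U'$ collects the paths from $(f_1,b_0)$ to $(f_0,b_1)$
which use no edge of $F'$. Any path between these four vertices alternates
between such paths and edges of $F'$. Write $G'=G_x(U')$. By \eqref{eq:GF},
the total weights of paths are
\begin{center}
\begin{tabular}{ll}
$1+G'U'$&from inputs of $F'$ to inputs of $F'$,\\
$G'$&from inputs to outputs,\\
$U'+U'G'U'$&from outputs to inputs,\\
$1+U'G'$&from outputs to outputs.
\end{tabular}
\end{center}
Reading off the blocks, we get $\Gamma_0=\Gamma^L_x(U')$ and
$\Gamma_1=\Gamma^R_x(U')$. The same argument for $F''$ gives
$\Gamma_1=\Gamma^L_y(U'')$ and $\Gamma_2=\Gamma^R_y(U'')$.

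\emph{Step 3. Identify the product.} Let $\Phi$ collect the paths from
$(f_0,b_2)$ to $(f_2,b_0)$ which use no edge of $U$. By Step 1, $G_{xy}(U)$
collects all the paths between these vertices, so
$G_{xy}(U)=\sum_j\Phi(U\Phi)^j$. Comparing with \eqref{eq:GF} shows that
$\Phi=F_{xy}(U)$. The argument of Step 2, applied to the pair $(\Phi,U)$, now
gives $\Gamma_0=\Gamma^L_{xy}(U)$ and $\Gamma_2=\Gamma^R_{xy}(U)$. This proves
\eqref{eq:match}.

Finally, place row vectors $\xi_0,\eta_2$ at $f_0,b_2$, and propagate them
along all the paths which use no edge of $U$. The resulting vectors
$\xi_j,\eta_j$ at $f_j,b_j$ satisfy
\[
(\xi_1,\eta_0)=(\xi_0,\eta_1)F',\quad(\xi_2,\eta_1)=(\xi_1,\eta_2)F'',\quad
(\xi_2,\eta_0)=(\xi_0,\eta_2)\Phi.
\]
By \eqref{eq:row},
$(\xi_0,\eta_0)T(F')T(F'')=(\xi_2,\eta_2)=(\xi_0,\eta_0)T(\Phi)$. Since
$\Phi_{22}$ is invertible, the pair $(\xi_0,\eta_0)$ is arbitrary. This proves
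\eqref{eq:Tprod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
(1) It is clear that $F_x$ determines $\bT_x$. Conversely, $T(F)$ determines
$F$, so $\bT_x$ gives $F$ as a series in $\Gamma-\Omega$. We then solve
$\Gamma^L(F,U)=\Gamma$ for $U$. At $\Gamma=\Omega$, $U=0$, the derivative in
$U$ multiplies the four blocks by $\varphi(x)$, $|\varphi(x)|^2$, $-1$ and
$-\varphi(x^*)$. So the solution with entries in $\fm$ is unique. Knowing both
$U$ and $F$ as series in $\Gamma-\Omega$, we know $F_x$.

Distinct words of bounded length in the four blocks $U_{ij}$ are linearly
independent when $k=l$ is large. Hence the series $F_x$ determine all the
joint Boolean cumulants of $x$ and $x^*$.

(2) Put $\Gamma=\Gamma^L_{xy}(U)$. By \eqref{eq:match} we have
$T(F_x(U'))=\bT_x(\Gamma)$. By \eqref{eq:match} and
Lemma \ref{lem:intertwine} we have
$\Gamma^L_y(U'')=\bT_x(\Gamma)^{-1}\Gamma\,\bT_x(\Gamma)$. Now use
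\eqref{eq:Tprod}.
\end{proof}

\section{The scalar transform, and the proofs of
Theorems \ref{thm:main} and \ref{thm:back}}

\subsection{Identities for one element.}

$\ $

\noindent
We use the notation of Definition \ref{def:S}. From $\varphi(QQ^{-1})=1$ we
get $N=1+z_1m_1+z_2m_2-z_3D$. Consequently
\begin{equation}\label{eq:basic}
N-K=s+z_3D,\qquad\theta K=\zeta D,\qquad z_1m_1=p+N-K,
\end{equation}
and likewise $z_2m_2=q+N-K$. Since $\theta N=s$, it follows that
\begin{equation}\label{eq:key}
(1-\theta)(N-K)=z_3D+\zeta D=z_1z_2D.
\end{equation}
Also, because $\varphi$ is a trace, $dL_x=m_1\,dz_1+m_2\,dz_2-D\,dz_3$.

\begin{lemma}\label{lem:identities}
One has $u\,h=(p,q,s)$. Moreover, $\bh_x$ is the gradient, with respect to
$u$, of
\[
H_x=L_x+p+q+s+\log\frac{1-\theta}{(1+p)(1+q)}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:basic} and \eqref{eq:key},
$u_1h_1=z_1m_1-z_1z_2D/(1-\theta)=p$. Similarly $u_2h_2=q$, and
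$u_3h_3=\zeta ND/K=s$.

For the second assertion we may assume that $D\neq0$, by
Remark \ref{rem:shift}. Substituting \eqref{eq:basic} and \eqref{eq:key} into
$dL_x$ gives
\[
dL_x=p\,d\log z_1+q\,d\log z_2+s\,d\log\zeta
+\theta(N-K)\,d\log\frac{(1-\theta)(N-K)}{\theta K}.
\]
With $v_i=z_i/(1-\theta)$ and $u_3=\zeta N^2/K$, we obtain
\begin{multline*}
p\,d\log v_1+q\,d\log v_2+s\,d\log u_3-dL_x\\
=-\bigl(K(1-\theta)-1\bigr)\,d\log(1-\theta)+\theta\,dN+(N-K)\,d\theta\\
=ds+d\log(1-\theta).
\end{multline*}
Since $u_1=(1+p)v_1$ and $u_2=(1+q)v_2$, this says that
\[
dH_x=p\,d\log u_1+q\,d\log u_2+s\,d\log u_3=\sum_ch_c\,du_c.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:back}]
By Remark \ref{rem:shift} we may assume that $D\ne0$. We have
$v_i=z_i/(1-\theta)$, so \eqref{eq:key} gives $r=(N-K)/(N-s)$. Therefore
\[
K-rs=\frac{N(K-s)}{N-s}=\frac{K-s}{1-\theta},
\]
which gives the formula for $z_1$ and $z_2$. Next,
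\[
h_3(v_1v_2K-u_3)=rK-s=\frac{(K-s)(N-K-s)}{N-s}=h_3z_3(K-rs),
\]
which gives the formula for $z_3$. The stated derivative of $L_x$ equals
$z_1m_1+z_2m_2-2z_3D=p+q+2s$. It determines $L_x$, because $L_x(0)=0$.
Finally, if $u_3=v_1v_2K$ then $z_3=0$ and $r=s/K$, and \eqref{eq:surface}
follows from \eqref{eq:back} and \eqref{eq:basic}.
\end{proof}

\subsection{Multiplicativity.}

$\ $

\noindent
We now take $k=l=1$ and substitute $z_1=U_{11}$, $z_2=U_{22}$, $z_3=\det U$.
Then $\zeta=U_{12}U_{21}$. This substitution is injective on power series.

\begin{lemma}\label{lem:G}
One has
\[
G=\begin{bmatrix}m_1-z_2D&U_{12}D\\U_{21}D&m_2-z_1D\end{bmatrix},
\]
\[
\Gamma^L=\begin{bmatrix}1+p+s&U_{12}D\\-U_{21}N&-q-s\end{bmatrix},\qquad
\Gamma^R=\begin{bmatrix}1+p+s&U_{12}N\\-U_{21}D&-q-s\end{bmatrix}.
\]
\end{lemma}

\begin{proof}
Put $R=(1-z_1x)^{-1}$. The Schur complement of the upper left entry of $1-UX$
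is $1-z_2x^*-\zeta xRx^*=RQ$. Therefore
\[
(1-UX)^{-1}=\begin{bmatrix}R+\zeta Rx^*Q^{-1}x&U_{12}Rx^*Q^{-1}R^{-1}\\
U_{21}Q^{-1}x&Q^{-1}R^{-1}\end{bmatrix}.
\]
Multiply on the left by $X$ and apply the trace $\varphi$. This gives three of
the entries of $G$ directly. The remaining one is
\[
G_{11}=\varphi\bigl(xR(Q+\zeta xx^*)Q^{-1}\bigr)
=\varphi\bigl(x(1-z_2x^*)Q^{-1}\bigr).
\]
It follows that $UG=U\diag(m_1,m_2)-z_3D\cdot1$, and that $P_{ij}=U_{ij}N$ for
$i\neq j$. Together with \eqref{eq:trace}, this gives $\Gamma^L$ and
$\Gamma^R$.
\end{proof}

Exchanging the indices $1$ and $2$ in $G$ replaces $x$ by $x^*$. So the lemma
also shows that
\begin{equation}\label{eq:adjoint}
S^{(2)}_x(p,q,s)=S^{(1)}_{x^*}(q,p,s).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) It is enough to treat two factors $x,y$. Let $\Gamma_0,\Gamma_1,\Gamma_2$
be the three matrices in \eqref{eq:match}.

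The series $p,q,s$ can be read from either $\Gamma^L$ or $\Gamma^R$. The
diagonal gives $p+s$ and $q+s$, and the product of the off-diagonal entries is
$-\zeta ND=-sK$. These data determine $s\in\fm$ uniquely. By
\eqref{eq:match}, the triple $(p,q,s)$ is thus the same for $(xy,U)$,
$(x,U')$ and $(y,U'')$. Since $\bS=1/h$, it remains to prove that the values
of $h$ at these three pairs satisfy $h^{xy}=h^xh^y$.

For the third component, Lemma \ref{lem:G} gives
$\Gamma^L_{12}=h_3\Gamma^R_{12}$. Hence
\[
h_3^{xy}(\Gamma_2)_{12}=(\Gamma_0)_{12}=h_3^xh_3^y(\Gamma_2)_{12},
\]
and $(\Gamma_2)_{12}=U_{12}N\ne0$ can be cancelled.

For the first component, note that $\Gamma^L$ and $\Gamma^R$ have the
eigenvalue $1+p$. Their left eigenspaces are spanned by
\[
\ell^L=(1,\ U_{12}D/K)\qquad\text{and}\qquad\ell^R=(1,\ U_{12}N/K).
\]
By Lemma \ref{lem:intertwine}, $\ell^LT(F)=A\,\ell^R$ for a scalar series $A$.
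We compute $A$ from the first coordinate of $\ell^L\Gamma^LT(F)$, using the
same lemma:
\[
(1+p)A=G_{11}-\frac{U_{12}D}{K}(UG)_{21}=m_1-z_2D-\theta m_1.
\]
So $A=h_1$. Let $\ell_j$ be the left eigenvector of $\Gamma_j$ for $1+p$ with
first coordinate $1$. Then \eqref{eq:Tprod} gives
\[
h_1^{xy}\ell_2=\ell_0\,T(F_x(U'))\,T(F_y(U''))
=h_1^x\,\ell_1T(F_y(U''))=h_1^xh_1^y\,\ell_2.
\]
The second component follows by applying this to $(xy)^*=y^*x^*$ and using
\eqref{eq:adjoint}.

(2) By Remark \ref{rem:shift} we may assume that the means are nonzero. Put
$e=u\,\bh_{xy}(u)$, $\omega'=e\,\bS_x(e)$ and $\omega''=e\,\bS_y(e)$. Then
$\bh_x(\omega')=1/\bS_x(e)$ and $\bh_y(\omega'')=1/\bS_y(e)$, so part (1)
gives
\begin{equation}\label{eq:fixed}
\bh_{xy}(u)=\bh_x(\omega')\,\bh_y(\omega''),\qquad
\omega'=u\,\bh_y(\omega''),\qquad\omega''=u\,\bh_x(\omega').
\end{equation}
By Lemma \ref{lem:identities}, the component $c_1$ of $\bh_x(u)$ is
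\[
\sum_{n\ge1}\ \sum_{c_2,\ldots,c_n}k_x(c_1,\ldots,c_n)\,u_{c_2}\cdots u_{c_n}.
\]
Iterating \eqref{eq:fixed} now expands $\sum_cu_c(\bh_{xy})_c$ as a sum over
plane trees with a marked edge. The vertices are labelled alternately by $x$
and $y$, and the edges carry colours from $\{1,2,3\}$. An edge of colour $c$
has weight $u_c$. A vertex has weight $k_x$ or $k_y$, evaluated at the colours
of the incident edges.

Without the edge colours, such trees with $n$ edges correspond to $NC(n)$ by
the standard bijection. The edges are numbered from $1$ to $n$, the
$x$-vertices are the blocks of $\pi$, and the $y$-vertices are the blocks of
$\Kr(\pi)$. Taking the terms of degree $n$ gives the result.
\end{proof}

\section{Selfadjoint factors and anticommutators}

\begin{proof}[Proof of Proposition \ref{prop:sa}]
Here $X=a1_2$, so the matrix $\Psi=UG$ equals $M_a(U)$. It follows that
\[
U=\chi(\Psi),\qquad P=U(1+\Psi)=f(\Psi),\qquad G=g(\Psi).
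\]
Let $t_1,t_2$ be the characteristic roots of $\Psi$. Only their symmetric
functions will occur. By Cayley--Hamilton, the off-diagonal entries of
$f(\Psi)$ are those of $\Psi$ multiplied by $\hat f$, and similarly for $g$
and $\chi$. Comparing with Lemma \ref{lem:G} and its proof, we get
\[
m_1=m_2=1/\hat\chi,\qquad N=\hat f/\hat\chi,\qquad D=\hat g/\hat\chi,
\qquad\zeta ND=\hat f\hat g\,\Psi_{12}\Psi_{21}.
\]
The diagonal entries of $\Psi$ are $p+s$ and $q+s$, so this proves
\eqref{eq:t12}. The constant term of $\hat f\hat g$ is
$\varphi(a^2)/\varphi(a)^2\ne0$, so \eqref{eq:t12} has a unique solution
$t_1t_2$ without constant term.

Now $S^{(3)}_a=N/D=\hat f/\hat g$. By \eqref{eq:basic} we have
$z_1=\hat f-(1+q+s)\hat\chi$, and $\theta=s\hat\chi/\hat f$. This gives
$S^{(1)}_a=(1+p)z_1/(p(1-\theta))$ in the stated form. The last assertion is
\eqref{eq:adjoint}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:anti}]
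Let $x=a_1\cdots a_n$ and set $q=p$. By Theorem \ref{thm:main} and
Proposition \ref{prop:sa}, we have $v_1=v_2=p\sigma/(1+p)$ and $u_3=s\tau$.
The two equations of the corollary thus say that $u_3=v_1v_2K$ and
$z=v_1K/(K+s)$. They have a unique solution, because $\sigma$ and $\tau$ have
nonzero constant terms. By \eqref{eq:surface},
$1+M_{x+x^*}(z)=K+s=1+2(p+s)$.
\end{proof}

\begin{example}\label{ex:poisson}
Let $a$ be free Poisson of parameter $1$, so that $S_a(t)=1/(1+t)$. With
$\Pi=(1+t_1)(1+t_2)$ we have
\[
\hat f=1/\Pi,\qquad\hat g=1+K+s,\qquad\hat\chi=(1+K+s-\Pi)/\Pi^2.
\]
The second equation in \eqref{eq:t12} is then linear in $\Pi$, and gives
\[
\Pi=\frac{(1+K+s)(1+p+s)(1+q+s)}{(1+K)(1+s)}.
\]
The transform comes out as a rational function:
\[
S_a^{(1)}=\frac{1+K}{(1+K+s)(1+p+s)},\qquad
S_a^{(3)}=\frac{(1+K)(1+s)}{(1+K+s)^2(1+p+s)(1+q+s)}.
\]
For $n$ free copies of $a$, the moment series $M$ of
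$a_1\cdots a_n+a_n\cdots a_1$ is therefore $2(p+s)$, where $K=1+2p+s$ and
\[
(1+p)^2s(1+s)^n=p^2K(1+K)^n,\qquad
z=\frac{pK}{(1+p)(K+s)}\Bigl(\frac{2(1+K)}{(1+K+s)^2}\Bigr)^n.
\]
For $n=2$, put $w=\sqrt{sK}$, with the same leading sign as $p$. The first
equation reduces to $2w^2+(M+2)w=M(M+2)$, and the second one then gives
\[
z=\frac{3\sqrt{(M+2)(9M+2)}-7M-6}{4(M+1)(M+2)^2}.
\]
This is the formula obtained by enumeration in \cite[Theorem 1.7]{Pe}.
\end{example}

\section{On the order of the factors}

\begin{proof}[Proof of Corollary \ref{cor:order}]
By Theorems \ref{thm:main} and \ref{thm:back} and Remark \ref{rem:shift}, the
series $L_x$ does not depend on the order. It gives the moments, and hence the
distribution, of $\lambda x+\bar\lambda x^*+\mu xx^*$ for all
$\lambda\in\mathbb C$ and $\mu\in\mathbb R$. In particular it gives the
distribution of $(\lambda-x)(\lambda-x)^*$, which is also that of
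$|\lambda-x|^2$.

The Brown measure is the Laplacian of
$\lambda\mapsto\frac1{2\pi}\varphi(\log|\lambda-x|)$. As the trace is
faithful, $\lambda$ is in the spectrum exactly when $0$ is in the support of
the distribution of $|\lambda-x|$. The closed numerical range is determined by
the largest spectral values of the elements $\lambda x+\bar\lambda x^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) By Remark \ref{rem:shift} we may assume that all means are nonzero. Take
$k=1$ and $l$ arbitrary. Let $\Gamma-\Omega$ be a matrix of indeterminates,
and work over the fraction field of the corresponding power series ring. We
first prove that $\bT_{xy}=\bT_{yx}$ for $*$-free $x,y$.

By Lemma \ref{lem:intertwine} and \eqref{eq:trace}, we can write
\[
\Gamma=\begin{bmatrix}\gamma&b\\c&B\end{bmatrix},\qquad
\Gamma':=\bT_x(\Gamma)^{-1}\Gamma\,\bT_x(\Gamma)
=\begin{bmatrix}\gamma&b'\\c'&B\end{bmatrix}.
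\]
These matrices have the same characteristic polynomial, so $bB^jc=b'B^jc'$ for
all $j\geq0$. The generic row $b$ and the generic column $c$ are cyclic for
$B$. Hence $b'=bd$ for some polynomial $d$ in $B$, and then $c=dc'$. The range
of $d$ is $B$-invariant and contains $c$, so $d$ is invertible. With
$d_x=\diag(1,d)$ we get $\Gamma'=d_x^{-1}\Gamma d_x$.

It follows that $e_x=\bT_x(\Gamma)d_x^{-1}$ commutes with $\Gamma$. Since
$\Gamma$ has simple eigenvalues, $e_x$ is a polynomial in $\Gamma$. Define
$d_y$ and $e_y$ in the same way.

The construction of $\bT_y$ commutes with conjugation by block diagonal
matrices, and so does each homogeneous component of $\bT_y$. After clearing
the denominators of $d_x$ we can sum these components, and we obtain
$\bT_y(\Gamma')=d_x^{-1}\bT_y(\Gamma)d_x$. Theorem \ref{thm:matrix}(2) now
gives
\[
\bT_{xy}(\Gamma)=e_xd_x\cdot d_x^{-1}e_yd_yd_x=e_xe_y\,d_yd_x.
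\]
The matrices $e_x,e_y$ commute with each other, and so do $d_x,d_y$. Hence
$\bT_{xy}=\bT_{yx}$.

By Theorem \ref{thm:matrix}(2), the transform of a product depends only on the
transforms, of the same size, of its factors. So we can exchange adjacent
factors in any longer product $x$. By Theorem \ref{thm:matrix}(1), the series
$G_x(U)$ of size $(1,l)$ is then independent of the order. Taking a Schur
complement, we find
\[
(1+UG)_{11}=\varphi\bigl((1-g(x^*)x)^{-1}\bigr),\qquad
g(t)=U_{11}+U_{12}\,t(1-tU_{22})^{-1}U_{21}.
\]
The part of degree $j$ in $(U_{11},U_{12})$ is $\varphi((g(x^*)x)^j)$. It can
be evaluated at a nilpotent shift $U_{22}$, where it is a finite sum. Every
polynomial $g$ arises in this way.

(2) Let $a$ be standard semicircular, and let $b$ be a projection of trace
$\lambda\in(0,1)$, free from $a$. The moment $\varphi(x^2x^{*2}xx^*)$ equals
$\varphi(ba\,ba\,ba^2\,ba^2)$ for $x=ab$, and $\varphi(ba\,ba^2\,ba\,ba^2)$
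for $x=ba$. By \cite[Theorem 14.4]{NS}, for polynomials $y_i$ in $a$,
\[
\varphi(by_1\,by_2\,by_3\,by_4)=\sum_{\pi\in NC(4)}
\kappa_\pi(y_1,y_2,y_3,y_4)\,\lambda^{5-|\pi|}.
\]
In our two cases, each of the five non-crossing pairings of the six letters
$a$ contributes $\lambda^{5-j}$. Here $j$ is the number of connected
components which the pairing creates among $y_1,\ldots,y_4$. The two moments
come out as
\[
\lambda^2+3\lambda^3+\lambda^4\qquad\text{and}\qquad
\lambda^2+2\lambda^3+2\lambda^4,
\]
which are different. By continuity they remain different when $a$ is replaced
by $a+t$ for small $t\neq0$, and then both means are nonzero.
\end{proof}

\end{document}
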